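\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\co}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Const}{\mathsf{Const}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Fl}{\mathsf{fill}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\Equiv}{\mathsf{Equiv}}
\newcommand{\at}{\mathbin{@}}
\newcommand{\nabs}[1]{\langle #1\rangle}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
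\DeclareMathOperator{\Ty}{Ty}
\DeclareMathOperator{\KTy}{KTy}
\DeclareMathOperator{\Ter}{Ter}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\El}{\mathsf{El}}
\DeclareMathOperator{\isContr}{\mathsf{isContr}}
\DeclareMathOperator{\isEquiv}{\mathsf{isEquiv}}

\title{A short proof of univalence in cubical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  This note gives a short constructive proof that the cubical set
  model of Bezem, Coquand, and Huber has identity types with the
  judgmental computation rule and satisfies the univalence axiom.  By
  a single induction, uniform filling of open boxes extends to boxes
  whose sides are arbitrary unions of faces.  Identity types then need
  no inductive construction, and one extension argument yields both
  univalence and the Kan structure of the universe, which the earlier
  proof takes as a separate input.
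\end{abstract}

\maketitle

\section{Review of the model}
\label{sec:review}

We begin by fixing notation for the model of~\cite{BCH14,Huber15},
following the conventions of~\cite{BCH17}.  The metatheory is
constructive and has a Grothendieck universe of small sets.

The objects of the category $\CC$ are finite sets of names.  A
morphism $f\co K\to I$ assigns to each $i\in I$ a value
$f(i)\in K\cup\{0,1\}$, no name being used twice.  It is \emph{defined
on} $i$ if $f(i)$ is a name.  For $i\in I$ and $c\in\{0,1\}$ we have
the face map $(i/c)\co I-i\to I$ and the degeneracy
$s_i\co I\to I-i$.  If $f$ is defined on $i$, omitting $i$ gives
$f-i\co K-f(i)\to I-i$, and
\begin{equation}
  \label{eq:face}
  (i/c)\,(f-i)=f\,(f(i)/c).
\end{equation}

A context is any cubical set $\Gamma$, that is, any presheaf on $\CC$.
A type $A\in\Ty(\Gamma)$ consists of sets $A\rho$ for
$\rho\in\Gamma(I)$ with functorial restrictions $A\rho\to A(\rho f)$,
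and $\Ter(\Gamma,A)$ is its set of sections.  As in every presheaf
category, these types interpret extensional type theory with $\Pi$,
$\Sigma$, and subset types, and we use this language with named
variables.  Equations, isomorphisms, and retracts are always strict.

An \emph{open box} $m=[J\mapsto\vec u;(i,c)\mapsto u_{ic}]$ in $A$ over
$\rho\in\Gamma(I)$, where $i\in I$ and $J\subseteq I-i$, consists of a
lid $u_{ic}\in A\rho(i/c)$ and sides $u_{jd}\in A\rho(j/d)$ for
$(j,d)\in J\times\{0,1\}$, agreeing wherever two of them meet.  If $f$
is defined on $J,i$, the elements $u_{ic}(f-i)$ and $u_{jd}(f-j)$ form
an open box $mf$ over $\rho f$.  A \emph{Kan structure} $\kappa$ on $A$
chooses for each $m$ an element $\kappa\,\rho\,m\in A\rho$ having the
given lid and sides, such that
$(\kappa\,\rho\,m)f=\kappa\,(\rho f)\,(mf)$ for all these $f$.  The
types of the model are the \emph{Kan types}: types together with a Kan
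structure.

An element $p$ of $(\Path_A\,a\,b)\rho$ has the form $\nabs i w$, where
$i$ is a fresh name, bound in this expression, and $w\in A\rho s_i$
satisfies $w(i/0)=a\rho$ and $w(i/1)=b\rho$.  We write $p\at i$ for
$w$, and $1_a$ for the constant path.  The only result on Kan
structures that we import is the following one from~\cite{BCH14} (see
also~\cite{Huber15}): \emph{Kan structures on $A$ and $B$ induce Kan
structures on $\Pi\,A\,B$, $\Sigma\,A\,B$, and $\Path_A\,a\,b$,
compatibly with substitution.}

Let $\KTy_0(\Gamma)$ consist of the Kan types all of whose sets $A\rho$
are small.  The universe $\U$ has as $I$-cubes the small Kan types over
the representable presheaf on $I$.  Since types and Kan structures are
both specified cube by cube, the Yoneda lemma gives a bijection
$\El\co\Ter(\Gamma,\U)\to\KTy_0(\Gamma)$, natural in $\Gamma$.  Its
inverse is written $\code{-}$.

The proof of univalence in~\cite{BCH17} turns an equivalence into a
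line of types, builds a Kan structure on this line by cases, and then
adjusts that structure to control transport.  It relies on Huber's
theorem that $\U$ is Kan~\cite[Theorem~4.2]{Huber15}, and it obtains
identity types from Swan's inductively defined
factorization~\cite{Swan14}.  We use none of these.  Instead we show
that the method of partial elements, developed in~\cite{CCHM} for
cubes with diagonals and connections, is available in the present
model with its Kan structures unchanged.

\section{Partial elements}
\label{sec:partial}

A \emph{formula} on $I$ is a decidable set $\phi$ of morphisms into $I$
which is closed under precomposition.  Formulas form a cubical set
$\FF$, with $\phi f=\{g\mid fg\in\phi\}$.  We write $\vee$, $\wedge$,
$\bot$, $\top$ for union, intersection, and the empty and full
formulas, and $(i=c)$ for $\{f\mid f(i)=c\}$.  Note that $f\in\phi$ if
and only if $\phi f=\top$.

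A \emph{face} of $I$ is a morphism $\alpha\co I-N\to I$ which sends the
names in $N$ to constants and fixes the others.  We identify it with
the conjunction of the $(j=\alpha(j))$ for $j\in N$, which consists of
the morphisms factoring through $\alpha$.  Every $f$ can be written as
$\alpha g$ with $\alpha$ a face and $g$ defined on all names.  By
injectivity such a $g$ has a section, so $f\in\phi$ if and only if
$\alpha\in\phi$.  Hence every formula is the disjunction of the
finitely many maximal faces it contains.  Let $\supp\phi$ be the set of
names occurring in the equations of these faces.

We can compute $\phi f$ by substituting into this disjunction, so
$\supp(\phi f)\subseteq f(\supp\phi)$.  If $f$ is defined on
$\supp\phi$, the substitution is an injective renaming, and the
disjuncts remain pairwise incomparable faces.  Therefore
\begin{equation}
  \label{eq:support}
  \phi f\neq\top\ \text{ and }\ \supp(\phi f)=f(\supp\phi)
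  \quad\text{if $\phi\neq\top$ and $f$ is defined on $\supp\phi$.}
\end{equation}

A \emph{partial element} of $A$ over $\rho$ on $\phi$ is a family
$u_f\in A(\rho f)$, for $f\in\phi$, with $u_f\,g=u_{fg}$.  To give one
is to give elements on the maximal faces of $\phi$ which agree on
pairwise intersections.  It restricts to a partial element $uf$ on
$\phi f$ by $(uf)_g=u_{fg}$.  An element $a\in A\rho$ \emph{extends}
$u$ if $af=u_f$ for all $f\in\phi$.  Partial elements on $\phi$ and on
$\psi$ which agree on $\phi\wedge\psi$ combine into a partial element
$[\phi\mapsto u,\psi\mapsto v]$ on $\phi\vee\psi$.  In this notation a
total element stands for its restriction.

\begin{definition}
  A \emph{box} $m=[\phi\mapsto u;(i,c)\mapsto u_{ic}]$ in $A$ over
  $\rho\in\Gamma(I)$ consists of $i\in I$, $c\in\{0,1\}$, a formula
  $\phi$ with $i\notin\supp\phi$, and a partial element
  $[\phi\mapsto u,(i=c)\mapsto u_{ic}]$.  For every $f$ defined on $i$,
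  restriction gives a box $mf$ over $\rho f$ with formula $\phi f$.
\end{definition}

The open boxes are the boxes whose formula is
$\partial J=\bigvee_{j\in J}\bigl((j=0)\vee(j=1)\bigr)$.  For an example
of another kind take $\phi=(j=0)\wedge(k=0)$, so that we are given the
lid of a cube and one edge in direction $i$.  We can fill the three
parallel edges, then the four sides, and then the cube.  Missing sides
are supplied in a similar way in one case of the construction
in~\cite[Section~3]{BCH17}.  The next lemma says that this always
works, and is uniform provided that we add sides exactly in the
directions on which $\phi$ depends.

\begin{lemma}
  \label{lem:fill}
  A Kan structure $\kappa$ on $A$ extends to an operation on all boxes,
  giving an element $\Fl\,\rho\,m\in A\rho$ which extends $m$ and
  satisfies
  \[
    (\Fl\,\rho\,m)f=\Fl\,(\rho f)\,(mf)
    \quad\text{for every $f$ defined on $i$.}
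  \]
\end{lemma}
\begin{proof}
  We omit $\rho$.  We define $\Fl\,m$ and prove both properties by
  induction on the size of $J=\supp\phi$.  If $\phi=\top$, put
  $\Fl\,m=u_\id$, for which both are clear.  Otherwise put
  \[
    \Fl\,m=\kappa\,[J\mapsto\vec w;(i,c)\mapsto u_{ic}],
    \qquad\text{where } w_{jd}=\Fl\,(m(j/d)).
  \]
  As $\supp(\phi(j/d))\subseteq J-j$, the induction hypothesis applies
  to $w_{jd}$.  It gives $w_{jd}(i/c)=u_{ic}(j/d)$ and
  $w_{jd}(k/e)=\Fl\,(m(j/d)(k/e))=w_{ke}(j/d)$ for $k\in J-j$, so the
  argument of $\kappa$ is an open box.

  Let $f$ be defined on $i$.  If $f(j)=d\in\{0,1\}$ for some $j\in J$,
  then $f=(j/d)f'$, and $(\Fl\,m)f=w_{jd}f'=\Fl\,(mf)$ by induction.
  Otherwise $f$ is defined on $J,i$ and commutes with $\kappa$.  The
  restricted open box has sides
  $w_{jd}(f-j)=\Fl\,(mf(f(j)/d))$, by induction and~\eqref{eq:face}.
  By~\eqref{eq:support} it is the open box that defines $\Fl\,(mf)$.

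  In particular $(\Fl\,m)\alpha=\Fl\,(m\alpha)=u_\alpha$ for each
  maximal face $\alpha$ of $\phi$, so $\Fl\,m$ extends $m$.  Finally,
  if $\phi=\partial J$, then $\phi(j/d)=\top$ and $w_{jd}=u_{jd}$, so
  $\Fl\,m=\kappa\,m$.
\end{proof}

For $\phi\co\Gamma\to\FF$ let $\Gamma_\phi\subseteq\Gamma$ consist of
the $\rho$ with $\phi\rho=\top$.  This is a decidable condition.  When
we use named variables, ``on $\phi$'' means in the context
$\Gamma_\phi$.

\begin{definition}
  \label{def:acyclic}
  A type $A\in\Ty(\Gamma)$ is \emph{acyclic} if it is equipped with an
  operation that extends every partial element $u$ to an element
  $\ext\,\rho\,[\phi\mapsto u]\in A\rho$ and commutes with all
  restrictions.
\end{definition}

Given $\sigma\co\Delta\to\Gamma$ and $\phi\co\Delta\to\FF$, this
operation extends any section of $A\sigma$ from $\Delta_\phi$ to
$\Delta$.  With $\phi=\bot$ we see that $A$ has a section.  Conversely,
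if all such sections extend, then $A$ is acyclic: take for $\Delta$ the
cubical set of all triples $(\rho,\phi,u)$, and extend the section
$(\rho,\top,u)\mapsto u_\id$.

\begin{lemma}
  \label{lem:closure}
  \leavevmode
  \begin{enumerate}
  \item Acyclic types are Kan, and so are retracts of Kan types.
  \item If $A$ is acyclic, so are its retracts and its path types.  If
    $B\in\Ty(\Gamma.A)$ is acyclic, so is $\Pi\,A\,B$.  If both are
    acyclic, so is $\Sigma\,A\,B$.
  \item If $A$ is Kan and $a:A$, then $\Sigma(x:A)\,\Path_A\,a\,x$ and
    $\Sigma(x:A)\,\Path_A\,x\,a$ are acyclic.
  \end{enumerate}
\end{lemma}
\begin{proof}
  An open box is a partial element, so $\ext$ fills it.  For a retract
  we apply the inclusion, fill or extend, and apply the retraction.
  For products and sums we set
  \begin{align*}
    \ext\,[\phi\mapsto w]&=\lambda x.\,\ext_{B\,x}[\phi\mapsto w\,x],\\
    \ext\,[\phi\mapsto(u,v)]&=(a,\ext_{B\,a}[\phi\mapsto v]),
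    \quad\text{where } a=\ext_A[\phi\mapsto u].
  \end{align*}

  Now let $p$ be a partial path over $\rho\in\Gamma(I)$ on $\phi$, and
  let $i\notin I$.  The formula $\phi s_i$ is given by the same
  disjunction as $\phi$.  So applying $p$ to $i$ on each maximal face
  gives a partial element $p\at i$ of $A$ over $\rho s_i$ on
  $\phi s_i$.  If $A$ is acyclic, we extend $p$ in $\Path_A\,a\,b$ by
  \[
    \nabs i\,\ext\,(\rho s_i)\,
    [\phi s_i\mapsto p\at i,\,(i=0)\mapsto a\rho,\,(i=1)\mapsto b\rho].
  \]
  If $A$ is Kan, we extend $(x,p)$ in $\Sigma(x:A)\,\Path_A\,a\,x$ by
  $(w(i/1),\nabs i w)$, where
  \[
    w=\Fl\,(\rho s_i)\,[\phi s_i\mapsto p\at i;(i,0)\mapsto a\rho].
  \]
  For the other sum exchange $0$ and $1$.  Any $f\co K\to I$ extends to
  a morphism that sends $i$ to a fresh name $k$, and this restricts
  $p\at i$ to $pf\at k$.  Since $\ext$ and $\Fl$ commute with that
  morphism, the above elements are independent of $i$ and commute
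  with~$f$.
\end{proof}

\section{Identity types}
\label{sec:id}

Following~\cite{CCHM}, where the idea is derived from Swan's
construction, we take an identification to be a path together with a
formula on which it is constant.  Swan's later
account~\cite[Section~1]{Swan18} describes this simplification as not
covering the present model.  Lemma~\ref{lem:fill} is what allows us to
use it here.

For any type $A$, elements $a,b:A$, and $p:\Path_A\,a\,b$, put
\begin{align*}
  \Const\,p&=\{\psi:\FF\mid b=a\text{ and }p=1_a\text{ on }\psi\},\\
  \Id_A\,a\,b&=\Sigma(p:\Path_A\,a\,b)\,\Const\,p,
  \qquad\qquad \refl\,a=(1_a,\top).
\end{align*}
Thus a cube of $\Const\,p$ is a formula $\psi$ such that $pf$ is a
constant path for all $f\in\psi$.

\begin{lemma}
  \label{lem:id}
  The type $\Const\,p$ is acyclic.  If $A$ is acyclic, so is
  $\Id_A\,a\,b$.  If $A$ is Kan, then $\Id_A\,a\,b$ is Kan, and
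  $\Sigma(x:A)\,\Id_A\,a\,x$ and $\Sigma(x:A)\,\Id_A\,x\,a$ are
  acyclic.
\end{lemma}
\begin{proof}
  Given a partial element $\psi$ of $\Const\,p$ on $\phi$, take the
  formula $\chi=\{f\in\phi\mid\psi_f=\top\}$.  This choice commutes
  with restrictions, and $pf$ is constant for $f\in\chi$.  For
  $f\in\phi$ we have $\chi f=\{g\mid\psi_f\,g=\top\}=\psi_f$, so $\chi$
  extends $\psi$.  The other claims follow from
  Lemma~\ref{lem:closure}, reassociating sums, and from the closure of
  Kan types under $\Path$ and $\Sigma$.
\end{proof}

\begin{theorem}
  \label{thm:J}
  Let $A$ be a Kan type over $\Gamma$ with a section $a$.  Put
  $S=\Sigma(x:A)\,\Id_A\,a\,x$ and $z_0=(a,\refl\,a)$.  For every Kan
  type $C$ over $\Gamma.S$ and every $d:C\,z_0$ there is a section
  $\mathsf J$ of $C$ with $\mathsf J\,z_0=d$.
\end{theorem}
\begin{proof}
  By Lemmas~\ref{lem:id} and~\ref{lem:closure}, the type
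  $\Path_S\,z_0\,z$ is acyclic in the context $\Gamma,z:S$.  Let
  $z=(x,p,\psi)\in S\rho$.  On $\psi$ we have $z=z_0\rho$, so we may
  form the path $h=\ext\,(\rho,z)\,[\psi\mapsto 1_{z_0\rho}]$ from
  $z_0\rho$ to $z$.  For fresh $i$, the cube $h\at i$ agrees with
  $z_0\rho s_i$ on $\psi s_i\vee(i=0)$.  Hence we can define
  \[
    \mathsf J(\rho,z)=\bigl(\Fl_C\,(\rho s_i,h\at i)\,
    [\psi s_i\mapsto d\rho s_i;(i,0)\mapsto d\rho]\bigr)(i/1)
    \in C(\rho,z).
  \]
  This commutes with restrictions because $\ext$ and $\Fl$ do.  If
  $z=z_0\rho$, then $\psi=\top$, the filler is $d\rho s_i$, and
  $\mathsf J(\rho,z)=d\rho$.
\end{proof}

This is the based eliminator, and Martin-L\"of's eliminator is the case
where $a$ is a variable.  Every construction so far depends on $\rho$
only through the given data at restrictions of $\rho$.  Therefore
$\Id$, its Kan structure, $\refl$, and $\mathsf J$ commute strictly
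with substitution.  Moreover $\Id_A\,a\,b$ is small when $A$ is, so
$\U$ is closed under identity types.

\section{Equivalences and the universe}
\label{sec:univalence}

We use the standard definitions, which make sense for types without a
Kan structure too.  Here $t:A\to B$ and $y:B$.
\begin{align*}
  \isContr A&=\Sigma(x:A)\,\Pi(x':A)\,\Id_A\,x\,x'\\
  \fib\,t\,y&=\Sigma(x:A)\,\Id_B\,(t\,x)\,y\\
  \isEquiv t&=\Pi(y:B)\,\isContr(\fib\,t\,y)\\
  \Equiv\,A\,B&=\Sigma(t:A\to B)\,\isEquiv t
\end{align*}
We say that $t$ has \emph{acyclic fibers} if $\fib\,t\,y$ is acyclic in
the context $\Gamma,y:B$.

\begin{lemma}
  \label{lem:contr}
  \leavevmode
  \begin{enumerate}
  \item If $A$ is Kan and $\isContr A$ has a section, then $A$ is
    acyclic.
  \item If $A$ is acyclic, so is $\isContr A$.  Hence $\isEquiv t$ is
    acyclic if $t$ has acyclic fibers.
  \item If $B$ is Kan and $t:A\to B$ has acyclic fibers, then $A$ is
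    Kan.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use Lemmas~\ref{lem:closure} and~\ref{lem:id} throughout.
  (1)~Given $(a,h):\isContr A$, the map $x\mapsto(x,h\,x)$ makes $A$ a
  retract of the acyclic type $\Sigma(x:A)\,\Id_A\,a\,x$.
  (2)~Acyclic types are closed under $\Id$, $\Pi$, and $\Sigma$.
  (3)~The map $x\mapsto(t\,x,x,\refl\,(t\,x))$ makes $A$ a retract of
  the Kan type $\Sigma(y:B)\,\fib\,t\,y$.
\end{proof}

Equality in $\U$ is equality of types and of their Kan structures, so
we need a way to turn an isomorphism on $\phi$ into such an equality.
The following is the realignment argument of Orton and
Pitts~\cite{OP}, which goes back to the operation $\forall i$
of~\cite{CCHM}.

\begin{lemma}
  \label{lem:align}
  Let $\phi\co\Gamma\to\FF$, $G\in\KTy_0(\Gamma)$, and
  $A\in\KTy_0(\Gamma_\phi)$.  Let $\theta\co A\to G$ be an isomorphism
  of the underlying types on $\phi$.  Then there are
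  $A'\in\KTy_0(\Gamma)$, equal to $A$ on $\phi$ as a Kan type, and an
  isomorphism of types $\theta'\co A'\to G$ extending $\theta$.
\end{lemma}
\begin{proof}
  Let $(A'\rho,\theta'_\rho)$ be $(A\rho,\theta_\rho)$ if
  $\rho\in\Gamma_\phi$, and $(G\rho,\id)$ otherwise.  Transfer the
  restrictions of $G$ along $\theta'$.  This gives a type $A'$ equal to
  $A$ on $\phi$.  Transferring $\Fl_G$ gives an operation $\Fl'$ on
  $A'$, which we now correct.

  Let $m=[\partial J\mapsto u;(i,c)\mapsto u_{ic}]$ be an open box in
  $A'$ over $\rho$.  Let $\delta$ be the disjunction of those maximal
  faces of $\phi\rho$ in which $i$ does not occur.  On each such face
  $\alpha$ we have the element $\Fl_A\,(\rho\alpha)\,(m\alpha)$.  By
  Lemma~\ref{lem:fill} these form a partial element $v$ on $\delta$
  which agrees with $m$ on the overlap.  Put
  \[
    \kappa'\,\rho\,m=\Fl'\,\rho\,
    [\partial J\mapsto u,\,\delta\mapsto v;\,(i,c)\mapsto u_{ic}].
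  \]
  For $f$ defined on $i$, we have $f\in\delta$ if and only if
  $\rho f\in\Gamma_\phi$, and then $v_f=\Fl_A\,(\rho f)\,(mf)$.  Since
  $i\notin\supp\delta$, this characterizes $\delta$ and $v$.  Their
  formation therefore commutes with morphisms defined on $i$, and
  $\kappa'$ is a Kan structure.  If $\rho\in\Gamma_\phi$, then
  $\delta=\top$ and
  $\kappa'\,\rho\,m=\Fl_A\,\rho\,m=\kappa_A\,\rho\,m$.
\end{proof}

We come to the statement known as the equivalence extension
property~\cite{Sattler}.  The type $G$ in its proof is the one used by
Voevodsky for simplicial sets~\cite{KL}, called glueing in~\cite{CCHM},
and the two extensions below follow the proof in~\cite{CCHM} that
unglueing is an equivalence.  By Lemma~\ref{lem:contr}(3) they also
show that $G$ is Kan, so we never have to examine an open box in $G$.
Retract arguments of this kind appear, for other models,
in~\cite[Theorem~3.1]{Shulman}, \cite[Section~3.2]{GSS},
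and~\cite{ACCRS}.

\begin{theorem}
  \label{thm:ext}
  In the context $b:\U$, the type
  $E\,b=\Sigma(a:\U)\,\Equiv\,(\El a)\,(\El b)$ is acyclic.
\end{theorem}
\begin{proof}
  Let $b\in\Ter(\Gamma,\U)$ and $\phi\co\Gamma\to\FF$, and let
  $(a,t,e)$ be a section of $E\,b$ on $\phi$.  As noted after
  Definition~\ref{def:acyclic}, it suffices to extend this section to
  $\Gamma$.  Write $A=\El a$ and $B=\El b$.  On $\phi$, the map $t$ has
  acyclic fibers by Lemma~\ref{lem:contr}(1).

  Let $G$ be the small type of pairs $(z,x)$, where $z:B$ and $x$ is a
  partial element of $A$ on $\phi$ such that $t\,x=z$ on $\phi$.  Let
  $g\co G\to B$ be the first projection.  On $\phi$ we have the
  isomorphism $\theta\co A\to G$ given by $\theta\,x=(t\,x,x)$, and
  $g\theta=t$.

  We claim that $g$ has acyclic fibers.  Let $y:B$, and let $((z,x),q)$
  be a partial element of $\fib\,g\,y$ on $\psi$.  Put
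  \begin{align*}
    (x_1,q_1)&=\ext\,[\psi\mapsto(x,q)]
    &&\text{in $\fib\,t\,y$, on $\phi$,}\\
    (z_2,q_2)&=\ext\,[\psi\mapsto(z,q),\,\phi\mapsto(t\,x_1,q_1)]
    &&\text{in $\Sigma(z':B)\,\Id_B\,z'\,y$.}
  \end{align*}
  The second type is acyclic by Lemma~\ref{lem:id}, and the two partial
  elements in the second line agree on $\psi\wedge\phi$ by the first.
  On $\phi$ we have $z_2=t\,x_1$, so $((z_2,x_1),q_2)$ lies in
  $\fib\,g\,y$.  On $\psi$ it equals $((z,x),q)$.  This proves the
  claim.

  Thus $G$ is Kan by Lemma~\ref{lem:contr}(3), and
  Lemma~\ref{lem:align} provides $A'$ and $\theta'$.  The map
  $t'=g\theta'$ extends $t$, and its fibers are isomorphic to those of
  $g$.  By Lemma~\ref{lem:contr}(2) the type $\isEquiv t'$ is acyclic,
  so $e$ extends to a section $e'$ of it.  Then $(\code{A'},t',e')$
  extends $(a,t,e)$.
\end{proof}

No Kan structure on $\U$ has been used so far.  We deduce one from the
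theorem, as is done for other cube categories
in~\cite{CCHM,Sattler,ABCFHL}.  The identity map of $\El b$ has acyclic
fibers by Lemma~\ref{lem:id}, so in the context $b:\U$ we have an
identity equivalence $\iota\,b:\Equiv\,(\El b)\,(\El b)$.

\begin{corollary}
  \label{cor:U}
  The universe $\U$ is Kan.
\end{corollary}
\begin{proof}
  Let $\kappa$ be the Kan structure of $\Equiv\,(\El a)\,(\El b)$ in
  the context $a:\U,b:\U$.  Given an open box
  $[J\mapsto\vec a;(i,c)\mapsto a_{ic}]$ in $\U$, put $b=a_{ic}s_i$.
  The cubes $a_{jd}$ and $b(j/d)$ have the same $(i/c)$-face, namely
  $a_{ic}(j/d)$.  So we can define
  \[
    e_{ic}=\iota\,a_{ic},\qquad
    e_{jd}=\kappa\,(a_{jd},b(j/d))\,
    [(i,c)\mapsto\iota\,(a_{ic}(j/d))],
  \]
  where the open box on the right has no sides.  We have
  $e_{jd}(i/c)=e_{ic}(j/d)$, and any two adjacent $e_{jd}$ agree by
  uniformity of $\kappa$.  Thus the pairs $(a_{jd},e_{jd})$ and
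  $(a_{ic},e_{ic})$ form a partial element of $E$ over $b$ on
  $\partial J\vee(i=c)$.  Extend it by Theorem~\ref{thm:ext} and take
  the first component.  This fills the given open box, and each step
  commutes with morphisms defined on $J,i$.
\end{proof}

Putting the pieces together, we obtain the main theorem
of~\cite{BCH17}.

\begin{theorem}
  \label{thm:main}
  The model of~\cite{BCH14,Huber15} has identity types with the
  judgmental computation rule, stable under substitution, and $\U$ is a
  Kan type closed under them.  The univalence axiom holds: in the
  context $a:\U,b:\U$, the canonical map
  \[
    \Id_\U\,a\,b\to\Equiv\,(\El a)\,(\El b)
  \]
  is an equivalence.
\end{theorem}
\begin{proof}
  The first sentence was proved in Section~\ref{sec:id} and
  Corollary~\ref{cor:U}.  We may therefore reason in intensional type
  theory.  There, a family of maps is a family of equivalences if and
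  only if the induced map of sums is an
  equivalence~\cite[Theorem~4.7.7]{HoTT}.  Summing over $a$ gives a map
  $\bigl(\Sigma(a:\U)\,\Id_\U\,a\,b\bigr)\to E\,b$.  Its domain and
  codomain are acyclic by Lemma~\ref{lem:id} and
  Theorem~\ref{thm:ext}, hence contractible by
  Lemma~\ref{lem:contr}(2).  Any map between contractible types is an
  equivalence.
\end{proof}

\begin{remark}
  The last proof applies to any Kan structure on $\U$, including that
  of~\cite{Huber15}.  We also recover the formulation with path types
  in~\cite[Section~3]{BCH17}.  Summing over $b$ instead of $a$ shows
  that $\Sigma(b:\U)\,\Equiv\,(\El a)\,(\El b)$ is contractible, hence
  acyclic.  Mark with a prime the notions defined with $\Path$ in place
  of $\Id$.  Parts (1) and (2) of Lemma~\ref{lem:contr} hold for them
  with the same proofs.  The type $\fib\,t\,y$ is a sum of acyclic
  types over $\fib'\,t\,y$ and has it as a retract, so one is acyclic
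  exactly when the other is.  Thus, for $t:\El a\to\El b$, in any
  context where one of $\isEquiv t$ and $\isEquiv' t$ has a section,
  both are acyclic.  It follows that
  \[
    \Sigma(b:\U)\,\Sigma(t:\El a\to\El b)\,
    (\isEquiv t\times\isEquiv' t)
  \]
  is acyclic and has $\Sigma(b:\U)\,\Equiv'\,(\El a)\,(\El b)$ as a
  retract.  The latter is then acyclic, and so contractible in the
  sense of paths.
\end{remark}

\end{document}
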